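\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cT{{\mathcal T}}
\newcommand{\Naff}{N_{\rm aff}}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of dimension growth]
{A short proof of dimension growth, polynomial in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D45, 14G05; Secondary 11G35, 11G50}
\keywords{Determinant method, dimension growth, integral points of bounded
height, Wronskians}

\begin{document}

\begin{abstract}
We give a short proof of the affine dimension growth theorem over $\QQ$ of
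Cluckers, D\`ebes, Hendel, Nguyen and Vermeulen, for all degrees $d\ge 3$ and
with the same factor $d^7$. The argument starts from textbook facts. Surfaces
are treated by the local determinant method, with moduli made of two primes.
Higher dimensions are reduced to surfaces by a single cut, which is controlled
by Wronskians. The global determinant method, the sharp bounds for curves,
Noether forms, Fano varieties and Hilbert's irreducibility theorem are not used.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to prove the main dimension growth theorem of
\cite{CDHNV} by elementary means. That theorem concerns affine hypersurfaces and
is stated in Section~\ref{sec:aff}. We begin with its projective consequence.

For $X\subset\PP^n_\QQ$, let $N(X,B)$ count the rational points of $X$ of height
at most $B$. Heath-Brown's uniform dimension growth conjecture \cite{HB}
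predicts that $N(X,B)\ll_{d,n,\varepsilon}B^{\dim X+\varepsilon}$ when $X$ is an
integral hypersurface of degree $d\ge2$. Following \cite{HB,BHS}, Salberger
\cite{Sal} settled all degrees $d\ge4$ with his global determinant method. For
$d\ge5$, the factor $B^\varepsilon$ was removed in \cite{CCDN}, with a constant
polynomial in $d$, and the exponent of $d$ was made independent of $n$ in
\cite{CDHNV}.

\begin{thm}[{\cite[Theorem 1.2]{CDHNV}}]\label{thm:proj}
For each $n\ge3$ there is $c=c(n)$ such that
\[
N(X,B)\le c\,d^7B^{\dim X}
\]
whenever $X\subset\PP^n_\QQ$ is an integral hypersurface of degree $d\ge5$ and
$B\ge1$.
\end{thm}

\subsection{Affine dimension growth}\label{sec:aff}

For $f\in\ZZ[x_1,\dots,x_n]$ of degree $d$, let $f_d$ be the leading form of $f$
and let $\Naff(f,B)$ count the zeros of $f$ in $\ZZ^n\cap[-B,B]^n$. We keep the
terminology of \cite{CDHNV}.

\begin{defn}
A polynomial over $\QQ$ is \emph{NCC} (not cylindrical over a curve) if it
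cannot be written as a polynomial in two linear forms over $\QQ$. It is
\emph{$r$-irreducible} if all its irreducible factors over $\QQ$ have degree
greater than $r$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{CDHNV}}]\label{thm:aff}
There are an absolute constant $e$ and, for each $n\ge3$, a constant $c=c(n)$
with the following property. Let $f\in\ZZ[x_1,\dots,x_n]$ be NCC, irreducible
over $\QQ$ and of degree $d\ge3$, and let $f_d$ be $1$-irreducible. Then for
$B\ge2$,
\begin{align*}
\Naff(f,B)&\le c\,d^7B^{n-2}
   &&\text{if $d\ge5$ and $f_d$ is $2$-irreducible},\\
\Naff(f,B)&\le c\,d^7B^{n-2}(\log B)^e &&\text{if $d\ge4$},\\
\Naff(f,B)&\le c\,B^{n-3+2/\sqrt3}(\log B)^e &&\text{if $d=3$}.
\end{align*}
\end{thm}

Since $2$-irreducible forms are $1$-irreducible, these three bounds contain the
five listed in \cite{CDHNV}, where $e$ may depend on $n$. In the first bound,
and in Theorem~\ref{thm:proj}, the proof below gives $d^6(\log d)^2$ in place of
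$d^7$. We work over $\QQ$ throughout, and do not treat the variants for other
global fields in \cite[Section 4]{CDHNV}.

Several related results do not imply Theorem~\ref{thm:aff}. Vermeulen
\cite{Verm} needs no condition on $f_d$, but loses a factor $B^\varepsilon$ and
the control on $d$. Binyamini, Cluckers and Kato \cite{BCK} obtain $d^2$ times a
power of $\log B$, using the earlier polynomial bounds as an input; see also
\cite{Deh}. The preprint \cite{HL}, which relies on \cite{BCK}, announces the
projective conjecture in degree three.

\subsection{The method}

The proof in \cite{CDHNV} imports two substantial theorems: the auxiliary
hypersurface of the global determinant method \cite{Sal,Walsh,CCDN}, and the
bound for curves with quadratic dependence on the degree \cite{BCN}. For small
$d$ it then inducts on $n$, choosing hyperplanes that preserve the NCC condition
and $r$-irreducibility. For large $d$ it counts the $(n-2)$-planes on the
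hypersurface, using Fano varieties, Noether forms and heights over function
fields. We replace both the imported theorems and these arguments by three
observations.

\begin{enumerate}
\item For surfaces, the local determinant method suffices. One passes from a
power of one small prime to a power of another through moduli $p^a\ell^b$ of
nearly constant size. As only two primes occur, the trivial bound for the number
of points modulo $p$ is enough.
\item One can cut down to dimension three in a single step, and the slices need
not be irreducible or NCC. It is enough that the component through a given point
is neither of small degree nor a cylinder. This holds off the zero set of two
Wronskians of degree $O(d)$.
\item Lines in the slices with a long direction vector are counted slice by
slice. Those with a short direction vector $v$ are counted all at once, since
they lie in $f=\partial_vf=0$. This keeps the exponent of $d$ at most $7$.
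\end{enumerate}

Much of the argument adapts existing ideas. Section~\ref{sec:aux} is
Heath-Brown's $p$-adic version \cite{HB} of the method of Bombieri and Pila
\cite{BP}, with the degree kept explicit. Lemma~\ref{lem:height} is a variant of
\cite[Theorem 4]{HB}, and Siegel's lemma is used in a related way in
\cite{Walsh}. The comparison of auxiliary surfaces along a chain of moduli is
Salberger's idea \cite{Sal}; see also \cite{Verz}. His chain increases from a
small modulus and therefore needs the global method, whereas ours stays in the
local range. Slicing goes back to \cite{Pila,BHS}, averaging over slices is
familiar from the Lang--Weil bound (see \cite{Sla}), and within one slice we
count lines as in \cite[Proposition 1]{BHS} and \cite[Proposition 3.2]{CDHNV}.
Detecting curves of small degree by Wronskians is classical, and the flecnode
polynomials of \cite{GZ} play a similar role in incidence geometry.

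\subsection*{Notation}
Implied constants depend at most on $n$ and on any subscripts. In Sections
\ref{sec:aux} and \ref{sec:surf} they are absolute. We write $|x|$ for the
maximum norm, $\|F\|$ for the largest absolute value of a coefficient of $F$,
$\partial_v$ for the derivative along a vector $v$, and $V(F,G,\dots)$ for a
common zero set. \emph{Irreducible} means irreducible over $\QQ$, and
irreducible polynomials are scaled to have coprime integer coefficients. The
\emph{height} of a rational point $x$ with least common denominator $z$ is
$\max(z,|zx|)$.

\section{Preliminaries}

\subsection{Classical tools}\label{sec:tools}

Besides Hensel's lemma, the Wronskian criterion for linear independence and
Chebyshev's bound $\sum_{p\le P}\log p\gg P$ for $P\ge2$, we use the following
facts.

\begin{itemize}
\item \emph{B\'ezout.} If $F,G$ are coprime, the components of $V(F,G)$ have
total degree at most $\deg F\deg G$. An irreducible curve $Z\not\subset V(G)$
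meets $V(G)$ in at most $\deg Z\deg G$ points.
\item \emph{Schwartz--Zippel.} An affine variety of pure dimension $m$ and
degree $D$ has at most $D(2B+1)^m$ integral points with $|x|\le B$. (On each
component, fix a non-constant coordinate and induct.) In particular, a non-zero
complex polynomial of degree $D$ is non-zero at some integral point with
$|x|\le D$.
\item \emph{Bertini} \cite[Th\'eor\`eme 6.3]{Jou}. If $h$ is absolutely
irreducible in $n\ge2$ variables, then $h(y+au+bv)\in\CC[a,b]$ is absolutely
irreducible of degree $\deg h$ for all $(y,u,v)$ in a dense Zariski open subset
of $\CC^{3n}$.
\item \emph{Siegel} \cite[Lemma 2.9.1]{BG}. A homogeneous linear system in $N$
unknowns, of rank at most $N/2$ and with integer coefficients bounded by
$A\ge1$, has a non-zero integral solution bounded by $NA$.
\item \emph{Gelfond} \cite[Lemma 1.6.11]{BG}. If $F$ divides $G\ne0$ in
$\ZZ[x_1,\dots,x_m]$, then $\|F\|\le2^{m\deg G}\|G\|$.
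\end{itemize}
Finally, if $h$ is irreducible but not absolutely irreducible, each rational
zero of $h$ lies on all the conjugate factors, and so is a zero of $\nabla h$.

\subsection{Auxiliary polynomials}\label{sec:aux}

Fix $B\ge2$, $m\in\{1,2\}$ and an irreducible $F\in\ZZ[x_0,\dots,x_m]$ of degree
$\delta\ge2$. Number the variables so that $F'=\partial F/\partial x_0\ne0$. For
a rational point $x$ with least common denominator $z$, put
\[
\nu(x)=z^\delta F'(x)\in z\ZZ .
\]

\begin{lem}\label{lem:height}
There is $G_0\in\ZZ[x_0,\dots,x_m]$ of degree $O(\delta)$, not divisible by $F$,
such that $0<|\nu(x)|\le B^{O(\delta)}$ for each rational zero $x$ of $F$ of
height at most $B$ with $G_0(x)\ne0$.
\end{lem}

\begin{proof}
Let $N$ be the dimension of the space of polynomials of degree at most
$6\delta$. Vanishing at all zeros of $F$ of height at most $B$ is a linear
system on this space, with integer coefficients bounded by $B^{6\delta}$. The
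multiples of $F$ are solutions, and form a subspace of dimension at least
$(5/6)^3N>N/2$. By Siegel's lemma there is an integral solution $G\ne0$ with
$\|G\|\le B^{O(\delta)}$. If $F\nmid G$, take $G_0=G$. Otherwise
$\|F\|\le B^{O(\delta)}$ by Gelfond's inequality, and we take $G_0=F'$.
\end{proof}

Fix such a $G_0$. Call a rational zero $x$ of $F$ \emph{regular} if it has
height at most $B$ and $G_0(x)\neq0$, and \emph{$q$-regular} if moreover
$\gcd(q,\nu(x))=1$. A $q$-regular zero can be reduced modulo $q$, and $F'(x)$ is
then a unit. If $q$ is a prime power, Hensel's lemma shows that the classes of
$x_1,\dots,x_m$ modulo $q$ leave at most $\delta$ classes for $x_0$. So if $q$
has $\omega$ distinct prime factors, then
\begin{equation}\label{eq:classes}
\text{the $q$-regular zeros lie in at most $\delta^\omega q^m$ classes modulo $q$.}
\end{equation}

\begin{lem}\label{lem:aux}
Let $S$ be a set of $q$-regular zeros in one class modulo $q$. Put
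$\sigma=\delta^{-1/m}$, and put $\beta=B$ if all points of $S$ are integral and
$\beta=B^2$ otherwise. If $q\ge2\beta^\sigma$, then some polynomial over $\ZZ$
of degree $O(\delta\log B)$, not divisible by $F$, vanishes on $S$.
\end{lem}

\begin{proof}
Put $\alpha_j=(m!\,j)^{1/m}$. For $D\ge\delta$, the polynomials of degree at
most $D$ modulo $F$ form a space of dimension
\[
\sum_{i=0}^{\delta-1}\binom{D-i+m}{m}\ge\frac{\delta(D-\delta+2)^m}{m!}.
\]
Hence there are monomials $\phi_1,\phi_2,\dots$, linearly independent modulo
$F$, with $\deg\phi_j\le\sigma\alpha_j+\delta$. Choose $s$ with
$4\le\alpha_s\ll\delta\log B$ and
\begin{equation}\label{eq:s}
2^{\alpha_s/2-2}>s\beta^{\delta+2},
\end{equation}
and put $A=\alpha_1+\dots+\alpha_s$, so that $A\ge s\alpha_s/2\ge 2s$. It
suffices to show that $\det(\phi_j(x^{(i)}))_{i,j\le s}=0$ for all
$x^{(1)},\dots,x^{(s)}\in S$, for then a non-trivial combination of
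$\phi_1,\dots,\phi_s$ vanishes on $S$.

Multiply row $i$ by $z_i^D$, where $z_i$ is the denominator of $x^{(i)}$ and
$D=\max_{j\le s}\deg\phi_j$. The determinant becomes an integer $\Delta$. The
entries of column $j$ are bounded by $B^{\sigma\alpha_j+\delta}$ if $S$ is
integral, and by $B^{\sigma\alpha_s+\delta}$ in general. In both cases
\[
|\Delta|\le s^s\beta^{\sigma A+s\delta}.
\]

Let $p\mid q$ be prime and let $\xi\in S$. As $F'(\xi)$ is a $p$-adic unit, the
implicit function theorem expresses $x_0$ on $S$, and hence each $\phi_j$, as a
power series over $\ZZ_p$ in $w=(x_1-\xi_1,\dots,x_m-\xi_m)\in q\ZZ_p^m$. Expand
$\Delta$ multilinearly in the columns. A term vanishes unless it involves $s$
distinct monomials in $w$. When these are ordered by degree, the degree $o_j$ of
the $j$th satisfies $\binom{o_j+m}{m}\ge j$, so $o_j\ge\alpha_j-2$. Thus
$\operatorname{ord}_p\Delta\ge(A-2s)\operatorname{ord}_pq$ for each $p\mid q$.
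If $\Delta\ne0$, this gives
\[
|\Delta|\ge q^{A-2s}\ge2^{A-2s}\beta^{\sigma A-2s},
\]
and the two bounds on $|\Delta|$ contradict \eqref{eq:s}.
\end{proof}

The next bound is weaker than those of \cite{CCDN,BCN}, but it is all we need.

\begin{cor}\label{cor:curve}
An irreducible affine plane curve of degree $\delta\ge2$ has
$O(\delta^4B^{2/\delta}(\log B)^2)$ rational points of height at most $B$.
\end{cor}

\begin{proof}
All but $O(\delta^2)$ of the points are regular. Choose $P\ll\delta\log B$ with
$\sum_{p\le P}\log p>2\log|\nu(x)|$ for all regular $x$. Averaging with the
weights $\log p$, we find a prime $p\le P$ for which at least half of the
regular points are $p$-regular. Let $q$ be the least power of $p$ with
$q\ge2B^{2/\delta}$. By \eqref{eq:classes}, these points lie in at most
$\delta q\ll\delta^2B^{2/\delta}\log B$ classes modulo $q$. By
Lemma~\ref{lem:aux} and B\'ezout, each class contains $O(\delta^2\log B)$ of
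them.
\end{proof}

\section{Affine dimension growth}

We treat surfaces first, then choose the slices, and then deduce Theorems
\ref{thm:aff} and \ref{thm:proj}.

\subsection{Counting on surfaces}\label{sec:surf}

The exponents in the following proposition are Salberger's \cite{Sal}.

\begin{prop}\label{prop:surf}
There is an absolute constant $C\ge3$ with the following property. Let
$F\in\ZZ[x_0,x_1,x_2]$ be irreducible of degree $\delta\ge2$, and let $B\ge2$.
Then the integral zeros of $F$ with $|x|\le B$ are covered by
\[
\ll(\delta\log B)^C\bigl(B^{2/\sqrt\delta}+B^{1/2+1/\sqrt\delta}\bigr)
\]
points and lines contained in $V(F)$.
\end{prop}

The proof uses a bound for the points of a space curve in a residue class. In
this subsection, $X\lesssim Y$ means $X\ll(\delta\log B)^{O(1)}Y$.

\begin{lem}\label{lem:space}
Let $Z\subset\AA^3_\QQ$ be an irreducible curve of degree $\delta\ge2$, and let
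$Z(B)$ be its set of integral points with $|x|\le B$. There is a function
$\nu_Z\colon Z(B)\to\ZZ$, bounded in absolute value by $B^{O(\delta)}$ and with
$O(\delta^3)$ zeros, such that for every power $q\ge1$ of a prime $p$, each
class modulo $q$ contains
\[
\lesssim1+pB^{1/2}/q
\]
points $x\in Z(B)$ with $p\nmid\nu_Z(x)$. In particular,
$\#Z(B)\lesssim B^{1/2}$.
\end{lem}

\begin{proof}
Some coordinate is non-constant on $Z$. Since $Z$ is not a line, one of the
other two coordinates is not an affine function of it over $\QQ$. The projection
$\pi$ to this pair of coordinates maps $Z$ into an irreducible plane curve of
degree between $2$ and $\delta$, with fibres of size at most $\delta$. Apply
Section~\ref{sec:aux} to this plane curve. Put $\nu_Z(x)=\nu(\pi x)$ if $\pi x$
is regular, and $\nu_Z(x)=0$ otherwise.

Let $q'$ be the least power of $p$ with $q'\ge\max(q,2B^{1/2})$. The points to
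be counted project to $q'$-regular points in one class modulo $q$, and hence in
at most $\delta q'/q\lesssim1+pB^{1/2}/q$ classes modulo $q'$. By
Lemma~\ref{lem:aux} and B\'ezout, each of these classes contains $\lesssim1$ of
the projections. For the last assertion, note that each non-zero $\nu_Z(x)$ is
coprime to some prime $p\ll\delta\log B$, and sum over these primes with $q=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surf}]
By a point we mean an integral zero of $F$ with $|x|\le B$. The points that are
not regular lie on $V(F,G_0)$. By Lemma~\ref{lem:space}, they are covered by
$\lesssim1$ lines and $\lesssim B^{1/2}$ points.

Put $Q=2B^{1/\sqrt\delta}$. For each $q\ge Q$ and each class of $q$-regular
points modulo $q$, fix a polynomial as in Lemma~\ref{lem:aux}. We write it as
$G_{q,x}$, where $x$ is any point of the class. The irreducible components of
$V(F,G_{q,x})$ will be called the \emph{curves of the class}. Their total degree
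is $\lesssim1$. Fix a function $\nu_Z$ for each such curve $Z$ other than a
line. By Chebyshev's bound there is $P\lesssim1$ such that, for regular $x$,
every non-zero integer of the form $\nu(x)$ or $\nu(x)\nu_Z(x)$ is coprime to
some prime up to $P$.

We only use moduli $p^a\ell^b\in[Q,P^2Q]$, where $p,\ell\le P$ are primes,
possibly equal. There are $\lesssim1$ such moduli. By \eqref{eq:classes}, there
are therefore $\lesssim Q^2$ ways to choose a modulus, a class and a curve of
that class.

Let $x$ be regular. Choose a prime $p\le P$ with $p\nmid\nu(x)$, let $p^k$ be
its least power with $p^k\ge Q$, and let $Z\ni x$ be a curve of the class of $x$
modulo $p^k$. The cases where $Z$ is a line or $\nu_Z(x)=0$ account for
$\lesssim Q^2$ lines and points. Otherwise choose a prime $\ell\le P$ with
$\ell\nmid\nu(x)\nu_Z(x)$. For $0\le a\le k$, put $q_a=p^a\ell^{b(a)}$, where
$b(a)\ge0$ is minimal with $q_a\ge Q$. Then $q_0$ is a power of $\ell$, and
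\[
q_k=p^k,\qquad Q\le q_a\le PQ,\qquad q_{a+1}\mid pq_a\quad(a<k).
\]

Suppose first that $G_{q_0,x}$ vanishes on $Z$. Then $Z$ is also a curve of the
class of $x$ modulo $q_0$, and $\ell\nmid\nu_Z(x)$. Applying
Lemma~\ref{lem:space} to each choice of $q_0$, class and curve, we find
$\lesssim Q^2(1+B^{1/2}/Q)$ such points $x$.

Suppose now that $G_{q_0,x}$ does not vanish on $Z$. Since $G_{q_k,x}$ does,
there is $a<k$ such that $G_{q_{a+1},x}$ vanishes on $Z$ and $G_{q_a,x}$ does
not. Then $x$ is one of the $\lesssim1$ points of $Z\cap V(G_{q_a,x})$. Both
polynomials are determined by $p$, $\ell$, $a$ and the class of $x$ modulo
$pq_a$, and $Z$ is a component of $V(F,G_{q_{a+1},x})$. So there are
$\lesssim Q^2$ such points $x$.

In all we have used $\lesssim Q^2+QB^{1/2}$ points and lines.
\end{proof}

\subsection{Choosing the slices}\label{sec:slices}

Let $M$ be an $n\times3$ matrix with columns $v_1,v_2,v_3$. The slices of $f$
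are the polynomials in three variables
\[
f_y(t)=f(y+Mt),\qquad y\in\ZZ^n .
\]
Let $\cT$ be the set of primitive $\tau\in\ZZ^3$ with $f_d(M\tau)=0$. It
contains the direction of every rational line on $V(f_y)$, because $f_d(M\tau)$
is the coefficient of $\lambda^d$ in $f_y(t+\lambda\tau)$.

\begin{prop}\label{prop:slices}
Let $f\in\ZZ[x_1,\dots,x_n]$ be absolutely irreducible and NCC, of degree
$d\ge3$, and let $f_d$ be $r$-irreducible, where $r\in\{1,2\}$. There are an
integer matrix $M$ with entries $O(d^2)$, and $\Psi\in\ZZ[x_1,\dots,x_n]$ of
degree $O(d)$ coprime to $f$, with the following properties.
\begin{enumerate}
\item For all non-zero $\tau\in\ZZ^3$ we have $\partial_{M\tau}f\ne0$.
\item Let $F$ be an irreducible factor of a slice $f_y$, with a zero $t\in\ZZ^3$
such that $\Psi(y+Mt)\ne0$. Then $\deg F\ge\min(d,5)$, and
$F\nmid\partial_\tau f_y$ for all non-zero $\tau\in\ZZ^3$.
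\item We have $f_d(v_1)\ne0$, and there are integers $\delta_i>r$ with
$\sum_i\delta_i\le d$ such that for all $R\ge2$,
\[
\#\{\tau\in\cT:|\tau|\le R\}\ll d^2+(\log R)^2\sum_i\delta_i^4R^{2/\delta_i}.
\]
\end{enumerate}
\end{prop}

We obtain $\Psi$ from Wronskians. For
$h,\phi_1,\dots,\phi_s\in\CC[x_1,\dots,x_n]$ and $u,v\in\CC^n$, put
\begin{equation}\label{eq:W}
D=(\partial_uh)\,\partial_v-(\partial_vh)\,\partial_u,\qquad
W=\det\bigl(D^{i-1}\phi_j\bigr)_{i,j\le s}.
\end{equation}
Once a base point $y\in\CC^n$ is given, a bar denotes restriction to a plane:
$\bar\phi(a,b)=\phi(y+au+bv)$.

\begin{lem}\label{lem:wr}
With this notation:
\begin{enumerate}
\item If $g\in\CC[a,b]$ divides both $\bar h$ and $\sum_j\lambda_j\bar\phi_j$,
where $0\ne\lambda\in\CC^s$, then $\bar W$ vanishes on $V(g)$.
\item If $\bar h$ is absolutely irreducible, and the $\bar\phi_j$ are linearly
independent and of degree less than $\deg\bar h$, then $W(x^*)\ne0$ for some
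$x^*\in V(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\overline{D\phi}=\bar D\bar\phi$, where
$\bar D=(\partial_a\bar h)\partial_b-(\partial_b\bar h)\partial_a$. If
$\bar h=gg_1$, then
$\bar Dg=g\,(\partial_ag_1\,\partial_bg-\partial_bg_1\,\partial_ag)$, so
$\bar D$ preserves the ideal $(g)$. In (1), it follows that $\lambda$ is in the
kernel of the matrix $(\bar D^{i-1}\bar\phi_j)$ at every zero of $g$. In (2),
$\bar D$ induces a non-zero derivation of the function field of the curve
$V(\bar h)$, so its field of constants is $\CC$. The $\bar\phi_j$ remain
linearly independent in this function field, and hence their Wronskian is
non-zero there.
\end{proof}

The first Wronskian detects components of small degree.

\begin{lem}\label{lem:degree}
Let $h\in\ZZ[x_1,\dots,x_n]$ be irreducible, with $\deg h>k\ge1$. There is
$W_{h,k}(x;u,v)\in\ZZ[x,u,v]$ of degree $O_k(\deg h)$ such that:
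\begin{enumerate}
\item $W_{h,k}(\,\cdot\,;u,v)$ is coprime to $h$ for all $(u,v)$ outside a
hypersurface of degree $O_k(1)$;
\item if $x,u,v\in\QQ^n$ and $h(x+au+bv)$ is divisible by some $g(a,b)\ne0$ of
degree at most $k$ with $g(0,0)=0$, then $W_{h,k}(x;u,v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ is not absolutely irreducible, a non-zero partial derivative of $h$ will
do. Otherwise take \eqref{eq:W}, with the monomials in $x_1,x_2$ of degree at
most $k$ as the $\phi_j$. By Bertini's theorem, Lemma~\ref{lem:wr}(2) applies
for general $(y,u,v)$. So for some $x^*\in V(h)$ the polynomial
$W_{h,k}(x^*;u,v)$ in $(u,v)$ is non-zero. Its degree is $O_k(1)$, which proves
(1).

For (2), use Lemma~\ref{lem:wr}(1) with $y=x$. Either $\bar x_1,\bar x_2$ are
affine coordinates on the $(a,b)$-plane, and then $g$ itself is a non-trivial
combination of the $\bar\phi_j$, or a non-trivial combination of
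$1,\bar x_1,\bar x_2$ is zero.
\end{proof}

The second Wronskian detects cylinders. This is the only place where the NCC
condition is used.

\begin{lem}\label{lem:cyl}
Let $f$ be as in Proposition~\ref{prop:slices}. Let $W^*(x;M)$ be the Wronskian
\eqref{eq:W} for $h=f$, $(u,v)=(v_1,v_2)$ and $\phi_j=\partial_{v_j}f$,
$j=1,2,3$. Then $W^*(\,\cdot\,;M)$ is coprime to $f$ for all $M$ outside a
hypersurface of degree $O(1)$.
\end{lem}

\begin{proof}
The space $\{w:\partial_wf=0\}$ is defined over $\QQ$, so it has codimension at
least $3$ by the NCC condition. Thus the values of $\nabla f$ span a space of
dimension at least $3$. For general $(y,v_1,v_2)$, the values of $\nabla f$ at
$y$, $y+v_1$, $y+v_2$ are therefore linearly independent, and $\bar f$ is
absolutely irreducible of degree $d$. The linear map
$w\mapsto\overline{\partial_wf}$ then has rank at least $3$. The images
$\partial_a\bar f$, $\partial_b\bar f$ of $v_1$, $v_2$ are independent, as
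otherwise $\bar f$ would be a polynomial in one linear form and would split over
$\CC$. So we can choose $v_3$ to make $\bar\phi_1,\bar\phi_2,\bar\phi_3$
independent. By Lemma~\ref{lem:wr}(2), for some $x^*\in V(f)$ the polynomial
$W^*(x^*;M)$ in $M$ is non-zero, and its degree is $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slices}]
For each irreducible factor $h$ of $f_d$, put
\[
R_h(M)=h(v_1)\,\Res_a\bigl(h(av_1+v_3),\ W_{h,r}(av_1+v_3;v_1,v_2)\bigr).
\]
This is a polynomial in $M$ of degree $O((\deg h)^2)$. It is non-zero at $M$
exactly when $h(v_1)\neq0$ and the line $v_3+\CC v_1$ misses
$V(h,W_{h,r}(\,\cdot\,;v_1,v_2))$. For general $v_1,v_2$ this variety has
codimension at least $2$, so the line misses it for general $v_3$. Hence $R_h$
is not the zero polynomial.

Put $k=\min(d-1,4)$. The hypersurfaces $R_h=0$, together with those given by
Lemma~\ref{lem:degree} for $(f,k)$ and by Lemma~\ref{lem:cyl}, have total degree
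$O(d^2)$. Choose an integer matrix $M$ with entries $O(d^2)$ outside all of
them, and put
\[
\Psi(x)=W_{f,k}(x;v_1,v_2)\,W^*(x;M).
\]
Then $\Psi$ has degree $O(d)$ and is coprime to $f$, and $f_d(v_1)\ne0$.
Property (1) holds because $W^*(\,\cdot\,;M)\ne0$.

For (2), put $x=y+Mt$. The polynomial $g(a,b)=F(t+(a,b,0))$ vanishes at $(0,0)$
and divides $f(x+av_1+bv_2)$, which is non-zero since $f_d(v_1)\ne0$. If
$\deg F\le k$, then $W_{f,k}(x;v_1,v_2)=0$ by Lemma~\ref{lem:degree}(2). If
$F\mid\partial_\tau f_y$, then $g$ divides the restriction of
$\sum_j\tau_j\partial_{v_j}f$ to the same plane, and $W^*(x;M)=0$ by
Lemma~\ref{lem:wr}(1). Both contradict $\Psi(x)\ne0$.

For (3), there are $O(d)$ vectors $\tau\in\cT$ with $\tau_3=0$, again since
$f_d(v_1)\ne0$. Any other $\tau\in\cT$ is determined up to sign by
$(\tau_1/\tau_3,\tau_2/\tau_3)$, which is a zero of height $|\tau|$ of one of
the polynomials $\bar h(a,b)=h(v_3+av_1+bv_2)$. As $h(v_1)\ne0$, every
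non-constant factor of $\bar h$ has a zero on the line $b=0$. Since
$R_h(M)\ne0$, it follows that $\bar h$ and $\bar W_{h,r}$ are coprime, so they
have $O((\deg h)^2)$ common zeros. By Lemma~\ref{lem:degree}(2), every other
rational zero of $\bar h$ lies on an irreducible factor of degree greater than
$r$. Let the $\delta_i$ be the degrees of all such factors, for all $h$, and
apply Corollary~\ref{cor:curve}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
Let $S$ be the set of integral zeros of $f$ with $|x|\le B$. By B\'ezout and
Schwartz--Zippel,
\begin{equation}\label{eq:SZ}
\#(S\cap V(g))\ll d^2B^{n-2}
\quad\text{if $g$ is coprime to $f$ and $\deg g\ll d$.}
\end{equation}
If $f$ is not absolutely irreducible, we are done by taking for $g$ a non-zero
partial derivative of $f$. So assume that $f$ is absolutely irreducible. Put
$r=2$ if $f_d$ is $2$-irreducible, and $r=1$ otherwise. Take $M$ and $\Psi$ from
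Proposition~\ref{prop:slices}, and let $H\ll d^2$ bound the entries of $M$. With
$C$ as in Proposition~\ref{prop:surf}, fix an integer $K=K(n)\ge40(C+6)$ so
large that $d^K\ge6H$.

\medskip\noindent\emph{The range $B\le d^K$.}
If $d\le K$, then $B\ll1$ and there is nothing to prove. If $d>K$, use
Lemma~\ref{lem:degree} to choose $u,v\in\ZZ^n$ of size $O(1)$ such that
$W=W_{f,K}(\,\cdot\,;u,v)$ is coprime to $f$. Each $x\in S\setminus V(W)$ has
$\gg B^2$ integral representations $x=y+au+bv$ with $|a|,|b|\le B$, and then
$|y|\ll B$. For fixed $y$, Lemma~\ref{lem:degree}(2) shows that the pairs
$(a,b)$ which occur lie on irreducible factors of degree greater than $K$ of the
polynomial $f(y+au+bv)$, and that none occur if this polynomial is zero. By
Corollary~\ref{cor:curve}, their number is
$\ll d^4B^{2/K}(\log B)^2\ll d^6(\log d)^2$. Summing over the $O(B^n)$ values of
$y$ and using \eqref{eq:SZ} for $W$, we get $\#S\ll d^6(\log d)^2B^{n-2}$, which
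suffices.

\medskip\noindent\emph{The range $B>d^K$.}
Remove from $S$ the zeros of $\Psi$, and the zeros of $\partial_{M\tau}f$ for
all $\tau\in\cT$ with $|\tau|\le d^4$. Call the remaining set $S'$. By
\eqref{eq:SZ} and Proposition~\ref{prop:slices}(1),
\begin{equation}\label{eq:short}
\#(S\setminus S')\ll d^2B^{n-2}\bigl(1+\#\{\tau\in\cT:|\tau|\le d^4\}\bigr).
\end{equation}
Put $T=\lfloor B/(3H)\rfloor$, so that $T\ge2$ and $T\gg B/d^2$. For
$y\in\ZZ^n$, let
\[
S_y=\{t\in\ZZ^3:|t|\le T,\ y+Mt\in S'\}.
\]
Each point of $S'$ has $(2T+1)^3$ representations $y+Mt$ with $|t|\le T$, and
then $|y|\le2B$. Hence
\begin{equation}\label{eq:average}
\#S'\ll B^nT^{-3}\max_y\#S_y .
\end{equation}

Fix $y$, and note that $f_y\ne0$. Apply Proposition~\ref{prop:surf} to each
irreducible factor $F$ of $f_y$ that has a zero in $S_y$. These factors have
degree at least $\min(d,5)$, by Proposition~\ref{prop:slices}(2). So $S_y$ is
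covered by $O((d\log B)^CB^\theta)$ points and lines on the surfaces $V(F)$,
where
\[
\theta=\tfrac2{\sqrt3}\ \ (d=3),\qquad \theta=1\ \ (d=4),\qquad
\theta=\tfrac12+\tfrac1{\sqrt5}<\tfrac{19}{20}\ \ (d\ge5).
\]
Suppose that one of these lines contains at least two points of $S_y$. It has a
direction $\tau\in\cT$ with $|\tau|\le2T\le B$, and it contains at most
$4T/|\tau|$ points of $S_y$. The polynomial
$\partial_\tau f_y(t)=(\partial_{M\tau}f)(y+Mt)$ vanishes on the line. By the
definition of $S'$, this forces $|\tau|>d^4$. By
Proposition~\ref{prop:slices}(2) and B\'ezout, it also shows that at most
$\sum_Fd\deg F\le d^2$ of the lines have direction $\tau$. Therefore
\[
\#S_y\ll(d\log B)^CB^\theta
   +d^2\sum_{\substack{\tau\in\cT\\ d^4<|\tau|\le B}}\frac{T}{|\tau|}.
\]
Together with \eqref{eq:short} and \eqref{eq:average}, this gives
\begin{equation}\label{eq:main}
\#S\ll d^{C+6}(\log B)^CB^{n-3+\theta}+d^2B^{n-2}(1+\Sigma),
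\end{equation}
where
\[
\Sigma=\sum_{\tau\in\cT,\ |\tau|\le B}\min\Bigl(1,\frac{d^4}{|\tau|}\Bigr).
\]
For $d=3$ and $d=4$, the first term of \eqref{eq:main} has the required size,
with $e=C$. For $d\ge5$ it is $O(B^{n-2})$, because $d^{C+6}\le B^{1/40}$ and
$(\log B)^C\ll B^{1/40}$.

It remains to bound $\Sigma$. Group the $\tau$ by the least $j\ge0$ with
$|\tau|\le2^jd^4$. Proposition~\ref{prop:slices}(3) gives
\[
\Sigma\ll d^2+\sum_i\delta_i^4d^{8/\delta_i}
\sum_{\substack{j\ge0\\ 2^jd^4\le2B}}
2^{-j(1-2/\delta_i)}\bigl(\log(2^jd^4)\bigr)^2 .
\]
If $\delta_i\ge3$, the inner sum is $O((\log d)^2)$, and
\[
d^{8/\delta_i}=\delta_i^{8/\delta_i}(d/\delta_i)^{8/\delta_i}\ll(d/\delta_i)^3,
\]
so the $i$th term is $O(\delta_id^3(\log d)^2)$. If $\delta_i=2$, which is
possible only for $r=1$, the $i$th term is $O(d^4(\log B)^3)$. Since
$\sum_i\delta_i\le d$, we conclude that
\[
\Sigma\ll d^4(\log d)^2\quad\text{if }r=2,\qquad
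\Sigma\ll d^5(\log B)^3\quad\text{if }r=1 .
\]
Inserting this in \eqref{eq:main} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We may assume $B\ge2$. Let $f$ be an irreducible form in $n+1$ variables
defining $X$, so that $N(X,B)\le\Naff(f,B)$. If $f$ is not absolutely
irreducible, apply \eqref{eq:SZ}, in $n+1$ variables, to a non-zero partial
derivative. Otherwise $f$ is NCC, because a form in two linear forms splits over
$\CC$. Since $f=f_d$ is $2$-irreducible, the first bound of
Theorem~\ref{thm:aff} applies.
\end{proof}

\end{document}
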